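\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem*{conj}{Mazur's Growth Number Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ac}{\mathrm{ac}}
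\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\inv}{inv}

\title[Mazur's growth number conjecture in families]{Mazur's growth number conjecture in families of quadratic twists and of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an imaginary quadratic field $K$, an elliptic curve $E/\Q$ with $\Gal(K(E[2])/K)\simeq S_3$, and an odd prime $p$ which is ordinary for $E$, or split in $K$ with $a_p(E)=0$. Assuming the finiteness of Shafarevich--Tate groups, we show that $100\%$ of the quadratic twists of $E$ with root number $+1$ over $K$ have bounded rank in all $\Zp$-extensions of $K$, as Mazur conjectured. This includes twists of rank two over $K$. Without any unproved hypothesis, we show that a curve of analytic rank at most one and non-square conductor satisfies Mazur's conjecture, at any odd ordinary prime, for a positive proportion of the fields $K$.
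\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve with good reduction at an odd prime $p$, and let $K$ be an imaginary quadratic field. The field $K$ has uncountably many $\Zp$-extensions. Two of them are Galois over $\Q$: the cyclotomic extension $K_\cyc$ and the anticyclotomic extension $K_\ac$. The rank of $E$ is bounded in $K_\cyc$, by Kato and Rohrlich \cite{Kat,Roh}. In $K_\ac$, functional equations predict unbounded rank when the root number $W(E/K)$ is $-1$. Mazur \cite[\S18]{Maz} proposed that there is no other source of growth.

\begin{conj}
The rank of $E$ is bounded in the layers of a $\Zp$-extension $\cK/K$, except when $\cK=K_\ac$ and $W(E/K)=-1$.
\end{conj}

(The statement has to be modified if $E$ has complex multiplication by $K$.) The conjecture has been verified, under various hypotheses, in \cite{KMS1,GHKL,KL,Ray,Lim,KMS2}. In particular, Kundu and Lei \cite{KL} treat ordinary primes when $E(K)$ has rank one and the Heegner point has non-zero $p$-adic height. Gajek-Leonard, Hatley, Kundu and Lei \cite{GHKL} ask how often their criteria apply when $E$ or $K$ varies. We study this question for the conjecture itself.

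We first vary the curve. For a squarefree integer $d$, let $E^d$ be the quadratic twist of $E$ by $d$. Densities refer to the squarefree integers, ordered by $|d|$.

\begin{lthm}\label{thmA}
Suppose that $\Gal(K(E[2])/K)\simeq S_3$, and that either
\begin{itemize}
\item $E$ is ordinary at $p$, or
\item $a_p(E)=0$ and $p$ splits in $K$.
\end{itemize}
Let $\mathcal F$ be the set of squarefree $d$ prime to $p$ such that $\Sha(E^d/L)[p^\infty]$ is finite for every finite layer $L$ of every $\Zp$-extension of $K$.
\begin{enumerate}
\item For all $d\in\mathcal F$ with $W(E^d/K)=+1$ outside a set of density zero, the rank of $E^d$ is bounded in every $\Zp$-extension of $K$. Thus Mazur's conjecture holds for $(E^d,K,p)$.
\item Fix $m\ge1$. For all $d\in\mathcal F$ outside a set of density zero, the rank of $E^d$ is bounded in every $\Zp$-extension of $K$ that does not contain the $m$-th layer of $K_\ac$.
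\end{enumerate}
\end{lthm}

Conjecturally $\mathcal F$ contains every squarefree $d$ prime to $p$.

\begin{remark}[Comparison with earlier results]
To our knowledge, the works cited above establish the conjecture only when the Selmer group over $K$ has corank at most one. Part (1) also covers the case where $E^d$ and its twist by $K$ both have root number $-1$, so that the corank is at least two. In Example~\ref{ex} this happens for half of the twists. In that case the $p$-adic regulator is a binary quadratic form on the space of $\Zp$-extensions. It may have zeros even if all the expected non-vanishing statements for heights are true, and heights say nothing about those extensions. In the supersingular case we need no hypothesis on the Selmer group over $K$ or on total ramification, in contrast with \cite[Theorem~A]{GHKL}.
\end{remark}

We next fix the curve and vary the field. Write $E^{(K)}$ for the twist of $E$ by $K$. The following result makes no assumption on $\Sha$ or on $p$-adic heights.

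\begin{lthm}\label{thmB}
Suppose that $E$ has analytic rank one and is ordinary at $p$. Then at least one of the following is true.
\begin{enumerate}
\item[(a)] Mazur's conjecture holds for every $K$ such that $E^{(K)}$ has analytic rank zero.
\item[(b)] Mazur's conjecture holds for all but finitely many $K$ such that $E^{(K)}$ has analytic rank one.
\end{enumerate}
Moreover, let $E$ be any curve of analytic rank at most one whose conductor is not a square. Then at each odd ordinary prime, Mazur's conjecture holds for a positive proportion of imaginary quadratic fields.
\end{lthm}

The last assertion uses the recent proof of Goldfeld's conjecture \cite{OA}.

The proof of Theorem~\ref{thmA} rests on a comparison of two rates of growth. Unbounded rank in a $\Zp$-extension is visible in any two consecutive layers, and there are only $(p+1)p^{n-1}$ possible $n$-th layers. We test each layer by a descent at the prime $2$. The residue field of $\Z_2[\zeta_{p^n}]$ has size exponential in $p^n$, and we show that the test fails for a correspondingly small proportion of twists. The finiteness of $\Sha$ serves to pass from the prime $p$ to the prime $2$. The descent adapts the description of the Cassels--Tate pairing under quadratic twist due to Smith \cite{Smi} and Morgan \cite{Mor}, with twisting primes of the kind used by Mazur and Rubin \cite{MR2}. Smith's distribution theorems \cite{Smi2} exclude the extra endomorphisms which are essential here, so we prove what we need directly.

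For Theorem~\ref{thmB}, if the $p$-adic height of a generator of $E(\Q)$ is non-zero, then (a) follows as in \cite{KL}. If it is zero, we show that this vanishing, together with a transcendence theorem, implies (b).

\medskip
\emph{Outlook}: We do not prove Mazur's conjecture in general. Theorem~\ref{thmA} is conditional on the finiteness of $\Sha$. For root number $-1$ it leaves out an arbitrarily small neighbourhood of $K_\ac$. Its proof gives no information about an individual twist.

\section{Notation and preliminaries}

\subsection{$\Zp$-extensions and Selmer groups}
Let $K_\infty$ be the $\Zp^2$-extension of $K$, and let $K_{(n)}$ be its subfield with Galois group $(\Z/p^n)^2$ over $K$. Let $c$ be complex conjugation. A character $\chi$ of $\Gal(K_\infty/K)$ factors through $K_\cyc$ exactly when $\chi^c=\chi$, and through $K_\ac$ exactly when $\chi^c=\chi^{-1}$.

Let $\cK/K$ be a $\Zp$-extension with layers $\cK_n$. Put $\Gamma=\Gal(\cK/K)$ and $\Lambda=\Zp[[\Gamma]]$. For a character $\chi$ of $\Gamma$ of order $p^n$, set $V_\chi=V_pE\otimes\chi$ and
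\[
m_n(E,\cK)=\dim_{\Q_p(\chi)}H^1_f(K,V_\chi),
\]
where $H^1_f$ is the Bloch--Kato Selmer group. Writing $\Sel$ for the $p^\infty$-Selmer group, we have
\[
\corank\Sel(E/\cK_n)-\corank\Sel(E/\cK_{n-1})=(p^n-p^{n-1})\,m_n(E,\cK)\qquad(n\ge1).
\]
So the rank of $E$ is bounded in $\cK$ if $m_n(E,\cK)=0$ for large $n$. If $\Sha(E/\cK_n)[p^\infty]$ is finite, then $m_n(E,\cK)$ is the multiplicity of $\chi$ in $E(\cK_n)\otimes\overline\Q_p$.

\begin{lemma}\label{parity}
For every $n\ge1$ we have $(-1)^{m_n(E,K_\ac)}=W(E/K)$.
\end{lemma}

\begin{proof}
By the parity theorem of \cite[Corollary~1.10]{DD}, the left side is the root number of $E/K$ twisted by $\chi$. We compare local root numbers. Over a split prime, the product of the two local factors is $1$, with or without the twist. At a non-split place $v\nmid p$, the character $\chi_v$ is trivial. At a non-split place $v\mid p$, the curve has good reduction, so the twisted factor is $W(\chi_v)^2=W(\chi_v)W(\chi_v^{-1})=\chi_v(-1)=1$.
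\end{proof}

\subsection{The Chebotarev theorem in families}
Let $0<\epsilon<1$ and $B\ge2$. Lemke Oliver and Smith \cite[Theorem~1.9]{LOS} prove that there is a constant $c_0>0$ and a set of \emph{bad} fields with the following properties. The number of bad Galois fields $F/\Q$ of degree at most $B$ and absolute discriminant $\Delta_F\le Z$ is at most $Z^{\epsilon+o(1)}$. If $F\ne\Q$ is Galois of degree at most $B$ and is not bad, then every faithful irreducible character $\theta$ of $\Gal(F/\Q)$ satisfies
\begin{equation}\label{cheb}
\sum_{v\le H}\theta(\Fr_v)\ll H\exp\bigl(-c_0\sqrt{\log H}\bigr)
\end{equation}
for $H\ge(\log\Delta_F)^{2+B/2\epsilon}$. The sum is over the primes unramified in $F$.

\begin{lemma}\label{cheblemma}
Fix $B\ge2$, $\delta>0$ and a finite set $\Sigma_0$ of places of $\Q$. There are $c_0>0$ and a set $\cN$ of positive integers with $\sum_{m\in\cN}1/m<\delta$ such that the following holds for large $X$. Let $d_0$ be squarefree, with $|d_0|\le X$ and with no divisor in $\cN$. Let $F/\Q$ be Galois of degree at most $B$, unramified outside $\Sigma_0$ and the primes dividing $d_0$. Then \eqref{cheb} holds, uniformly, for all non-trivial irreducible characters $\theta$ of $\Gal(F/\Q)$ and all $H\ge\exp\sqrt{\log X}$.
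\end{lemma}

\begin{proof}
Passing to a subfield, we may assume that $\theta$ is faithful. Let $m(F)$ be the product of the primes outside $\Sigma_0$ that ramify in $F$. Then $\Delta_F\ll m(F)^B$. Take $\epsilon=1/4B$. There are $O(Z^{1/2})$ bad fields with $m(F)\le Z$, so $\sum_{F\text{ bad}}1/m(F)$ converges. Let $\cN$ be the set of values $m(F)>m_0$ with $F$ bad, where $m_0$ is large enough in terms of $\delta$.

If $F$ is not bad, then \eqref{cheb} applies, since $\log\Delta_F\ll\log X$. If $F$ is bad, then $m(F)\mid d_0$ forces $m(F)\le m_0$. This leaves finitely many fields, to which we apply the Chebotarev theorem with its classical error term.
\end{proof}

\section{Detecting growth at a finite layer}

In this section $\cK$ is an arbitrary $\Zp$-extension of $K$.

\subsection{The ordinary case}

\begin{proposition}\label{ord}
Suppose that $E$ is ordinary at $p$. If $m_n(E,\cK)=0$ for one $n\ge0$, then the rank of $E$ is bounded in $\cK$.
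\end{proposition}

\begin{proof}
By Mazur's control theorem \cite[Theorem~1.2]{Gre}, the maps $\Sel(E/\cK_j)\to\Sel(E/\cK)^{\Gal(\cK/\cK_j)}$ have finite kernel and cokernel. Hence $m_j(E,\cK)$ is the dimension of the fibre of the finitely generated $\Lambda$-module $\Sel(E/\cK)^\vee$ at a character of order $p^j$. If one fibre is zero, the module is torsion, and all but finitely many fibres are zero.
\end{proof}

\subsection{The supersingular case}
Assume that $a_p(E)=0$ and that $p$ splits in $K$. Put $\mathbb T=T_pE\otimes\Lambda$, and write $z_\chi$ for the specialisation at $\chi$ of a cohomology class $z$ of $\mathbb T$. Let $\Lambda'=\widehat\Z_p^{\rm ur}[[\Gamma]][1/p]$. We recall the signed Coleman maps in the form we need. Fix a basis $\omega$ of $\mathrm{Fil}^0D_{\rm cris}(V_pE)$, so that dual exponentials become scalars.

\begin{lemma}\label{col}
For $v\mid p$ and $i\in\{0,1\}$ there is a $\Lambda$-linear map $\Col_v^i:H^1(K_v,\mathbb T)\to\Lambda'$ with the following property. If $\chi$ has finite order and its conductor exponent at $v$ is zero or congruent to $i$ modulo $2$, then $\Col_v^i(z)(\chi)=c_\chi\exp^*(z_\chi)$, with $c_\chi\ne0$ independent of $z$.
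\end{lemma}

\begin{proof}
Work first over the $\Zp^2$-extension of $K_v=\Q_p$. Loeffler and Zerbes \cite[\S4]{LZ} construct a linear regulator map $\mathcal L$ from its Iwasawa cohomology to distributions with values in $D_{\rm cris}(V_pE)$. Here $\varphi^2=-1/p$, and these distributions are bounded in the unramified direction and of order $1/2$ in the cyclotomic direction. If $\chi$ has conductor $p^a$ with $a\ge1$, then $\mathcal L(z)(\chi)$ is a non-zero multiple of $\exp^*(z_\chi)\varphi^a\omega$. If $\chi$ is unramified, the same holds with $\varphi^a$ replaced by
\[
\frac{1-u\varphi}{1-p^{-1}u^{-1}\varphi^{-1}}=\frac{(1-p^{-1})-(u+u^{-1})\varphi}{1+p^{-1}u^{-2}},
\]
where $u$ is a root of unity of $p$-power order. Both coefficients in the numerator on the right are non-zero.

Write $\mathcal L=\mathcal L_0\,\omega+\mathcal L_1\,\varphi\omega$. Then $\mathcal L_i(z)$ vanishes at the ramified characters with $a\not\equiv i\pmod 2$. It is therefore the product of a bounded measure and the half-logarithm of Pollack \cite{Pol} whose zeros are these characters. Define $\Col^i_v(z)$ to be that measure. Since $E(\Q_p)[p]=0$, the local Iwasawa $H^2$ vanishes. So $H^1(K_v,\mathbb T)$ is obtained from the local Iwasawa $H^1$ by extension of scalars to $\Lambda$, and we extend $\Col_v^i$ accordingly.
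\end{proof}

\begin{proposition}\label{ss}
If $m_n(E,\cK)=m_{n+1}(E,\cK)=0$ for one $n\ge1$, then the rank of $E$ is bounded in $\cK$.
\end{proposition}

\begin{proof}
It is enough to show that $m_n=0$ implies $m_j=0$ for all large $j\equiv n\pmod2$. Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and the bad primes. Let $\chi$ have order $p^n$. The local cohomology of $V_\chi$ vanishes away from $p$. As $m_n=0$, Poitou--Tate duality shows that $H^2(G,V_\chi)=0$ and that
\begin{equation}\label{loc}
H^1(G,V_\chi)\longrightarrow\bigoplus_{v\mid p}H^1(K_v,V_\chi)/H^1_f(K_v,V_\chi)
\end{equation}
is an isomorphism of two-dimensional spaces. Hence $H^2(G,\mathbb T)$ is a torsion module whose support avoids $\chi$. So there are $z_1,z_2\in H^1(G,\mathbb T)$ which specialise to a basis of $H^1(G,V_\chi)$.

Let $\Gamma^{p^{e_v}}$ be the inertia group at $v\mid p$, where $e_v=\infty$ is allowed. A character of order $p^j$ has conductor exponent $j-e_v+1$ at $v$ if $j>e_v$, and $0$ otherwise. Choose $i_v\equiv n-e_v+1\pmod2$, arbitrarily if $e_v=\infty$, and put
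\[
D=\det\bigl(\Col_v^{i_v}(z_k)\bigr)_{v\mid p,\ k=1,2}\in\Lambda'.
\]
Lemma~\ref{col} gives $D(\chi)\ne0$, so $D$ has finitely many zeros. Now let $\chi'$ have order $p^j$, with $j\equiv n\pmod 2$ large. Then $H^2(G,V_{\chi'})=0$, so $\dim H^1(G,V_{\chi'})=2$ by the Euler characteristic formula. Also $D(\chi')\ne0$, so the map \eqref{loc} for $\chi'$ is surjective. Its kernel $H^1_f(K,V_{\chi'})$ is therefore zero.
\end{proof}

\section{Descent at $2$ in quadratic twist families}

Let $R$ be a free $\Z_2$-module of finite rank on which $G_\Q$ acts through a finite quotient. Put
\[
T_d=T_2E^d\otimes R,\qquad h(d)=\dim_{\Q_2}H^1_f(\Q,T_d\otimes\Q_2).
\]
We regard $T_d$ as the module $T_1$ with its action multiplied by the quadratic character attached to $d$. Then $M=T_d/2T_d$ does not depend on $d$. Let $M^*=\Hom(M,\F_2)$, with pairing $\langle\ ,\ \rangle$, and let $\Delta$ be the image of $G_\Q$ in $\mathrm{Aut}(M)$. We assume:
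\begin{itemize}
\item[\textbf{(M1)}] $M$ is a simple $\F_2[\Delta]$-module;
\item[\textbf{(M2)}] $H^1(\Delta,M)=H^1(\Delta,M^*)=0$;
\item[\textbf{(M3)}] some element of $\Delta$ fixes no non-zero vector of $M$.
\end{itemize}
Let $b(M)$ be the number of $\Delta$-invariant symmetric bilinear forms $M\times M\to\F_2$, including the zero form.

\begin{theorem}\label{descent}
For each $k\ge1$, the set of $d$ with $h(d)\ge k$ has upper density at most $b(M)/(2^k-1)$.
\end{theorem}

\subsection{Selmer groups modulo $2$}
Let $\Sigma_0$ consist of $2$, $\infty$ and the primes at which $T_1$ ramifies. Call $g\in G_\Q$ \emph{silent} if $M^g=0$. Call a prime $v\notin\Sigma_0$ silent if $\Fr_v$ is silent. The silent primes have positive density by (M3). At such a prime, $H^1(\Q_v,M)=H^1(\Q_v,M^*)=0$.

Fix a squarefree integer $d_0$. Let $\Sigma$ be the union of $\Sigma_0$ and the primes dividing $d_0$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. Let $\cC$ be a non-empty set of silent primes outside $\Sigma$ which all have the same image in $\prod_{w\in\Sigma}\Q_w^\times/\Q_w^{\times2}$. We consider the twists $d=d_0v$ with $v\in\cC$.

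As usual, $H^1_f(\Q_w,T_d)$ is the preimage of $H^1_f(\Q_w,T_d\otimes\Q_2)$. Thus the quotient $H^1(\Q_w,T_d)/H^1_f(\Q_w,T_d)$ is torsion-free, and the same is true globally. For $w\in\Sigma$, let $L_w$ be the image of $H^1_f(\Q_w,T_d)$ in $H^1(\Q_w,M)$. It does not depend on $v\in\cC$. Set
\begin{align*}
S&=\{x\in H^1(G_\Sigma,M):x_w\in L_w\text{ for all }w\in\Sigma\},\\
S^*&=\{y\in H^1(G_\Sigma,M^*):y_w\in L_w^\perp\text{ for all }w\in\Sigma\}.
\end{align*}
We say that $x\in S$ \emph{lifts at $v$} if it is the reduction of a class in $H^1_f(\Q,T_{d_0v})$.

\begin{lemma}\label{size}
For each $v\in\cC$, at least $2^{h(d_0v)}$ elements of $S$ lift at $v$. Moreover $|S|=|S^*|\ll|M|^{|\Sigma|}$.
\end{lemma}

\begin{proof}
The group $H^1_f(\Q,T_d)/2$ injects into $H^1(\Q,M)$. Its image is unramified outside $\Sigma\cup\{v\}$, and trivial at $v$ because $v$ is silent. So the image lies in $S$, which proves the first claim.

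Since $L_w\simeq H^1_f(\Q_w,T_d)/2$ and $H^1(\Q_w,T_d)[2]\simeq H^0(\Q_w,M)/\bigl(H^0(\Q_w,T_d)/2\bigr)$, we have
\[
|L_w|/|H^0(\Q_w,M)|=2^{a_w},\qquad a_w=\rank H^1_f(\Q_w,T_d)-\rank H^0(\Q_w,T_d).
\]
Here $a_2=\rank R$, $a_\infty=-\rank R$, and $a_w=0$ at odd primes. As $M$ and $M^*$ have no non-zero invariants, the Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} gives $|S|/|S^*|=\prod_w2^{a_w}=1$. Finally, allowing ramification at one more prime outside $\Sigma_0$ multiplies the order of $H^1$ by at most $|M|$.
\end{proof}

\subsection{A reciprocity law}
Represent $x\in S$ and $y\in S^*$ by cocycles on $G_\Sigma$. The class of $x\cup y$ is trivial at each $w\in\Sigma$. Since $\Q$ has class number one, $H^2(G_\Sigma,\F_2)$ injects into the sum of the local Brauer groups. So there is a cochain $\gamma:G_\Sigma\to\F_2$ with $\partial\gamma=x\cup y$. For silent $g$, define
\[
\Phi_{x,y}(g)=\gamma(g)+\langle x(g),g\,t_g\rangle,\qquad t_g=(g-1)^{-1}y(g)\in M^*.
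\]
For each $x$, we choose the cocycles $y$ and the cochains $\gamma$ on a basis of $S^*$ and extend linearly. Then $\Phi_{x,y}$ is linear in $y$.

The cocycle relations say that
\[
r(g)=\begin{pmatrix}1&\langle x(g),g(\cdot)\rangle&\gamma(g)\\0&g&y(g)\\0&0&1\end{pmatrix}
\]
is a representation of $G_\Sigma$ on $\F_2\oplus M^*\oplus\F_2$. For silent $g$, the fixed space of $r(g)$ has dimension $2$ if $\Phi_{x,y}(g)=0$, and dimension $1$ otherwise. Hence $\Phi_{x,y}(g)$ depends only on the conjugacy class of $r(g)$.

The next lemma is a form of the variation formula for the Cassels--Tate pairing in \cite{Smi,Mor}.

\begin{lemma}\label{recip}
If $x$ lifts at both $v$ and $v'$ in $\cC$, then $\Phi_{x,y}(\Fr_v)=\Phi_{x,y}(\Fr_{v'})$ for all $y\in S^*$.
\end{lemma}

\begin{proof}
Assume $v\neq v'$, and put $\Sigma'=\Sigma\cup\{v,v'\}$. Let $e:G_{\Sigma'}\to\F_2$ be the character of $\Q(\sqrt{vv'})$. It is trivial at every $w\in\Sigma$ and ramified at $v$ and $v'$. Represent the two lifts by cocycles $Z$ and $Z'$ on $G_{\Sigma'}$ which both reduce to the cocycle $x$. Put $U=(Z'-Z)/2$, and let $u$ be its reduction modulo $2$. The two Galois actions differ by $(-1)^e$, so $\partial u=e\cup x$. Therefore
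\[
\beta=u\cup y+e\cup\gamma
\]
is a $2$-cocycle with values in $\F_2$, and $\sum_{w\in\Sigma'}\inv_w\beta=0$.

Let $w\in\Sigma$. Then $U$ is a cocycle at $w$, and twice its class lies in $H^1_f(\Q_w,T_{d_0v})$. So the class of $U$ lies there too, and $u_w\in L_w$. As $e_w=0$ and $y_w\in L_w^\perp$, we get $\inv_w\beta=0$.

Let $w\in\{v,v'\}$. On the decomposition group at $w$ we have $y=\partial t$, where $t=t_{\Fr_w}$. Since $\partial(u\cup t)=e\cup x\cup t+u\cup y$, the cocycle $\beta$ is locally cohomologous to $e\cup(\gamma+x\cup t)$. Now $\gamma+x\cup t$ is an unramified character with value $\Phi_{x,y}(\Fr_w)$ at Frobenius, and $e$ is ramified at $w$. Hence $\inv_w\beta=\frac12\Phi_{x,y}(\Fr_w)$. The lemma follows.
\end{proof}

Let $N=\ker(G_\Sigma\to\Delta)$. Call the pair $(x,y)$ \emph{isotropic} if $\langle x(g),y(g')\rangle=\langle x(g'),y(g)\rangle$ for all $g,g'\in N$.

\begin{lemma}\label{iso}
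For each non-zero $x\in S$, at most $b(M)$ pairs $(x,y)$ are isotropic. If $(x,y)$ is not isotropic, then for any choice of $\gamma$ the class function
\[
\Psi(g)=\begin{cases}(-1)^{\Phi_{x,y}(g)}&\text{if $g$ is silent},\\0&\text{otherwise}\end{cases}
\]
has mean zero on the finite group $r(G_\Sigma)$.
\end{lemma}

\begin{proof}
The restrictions of $x$ and $y$ to $N$ are equivariant homomorphisms. By (M2) they determine the classes $x$ and $y$. By (M1), $x(N)=M$. If $(x,y)$ is isotropic, then $y$ vanishes on the kernel of $x|_N$. So $y|_N=\alpha\circ x|_N$ for some equivariant $\alpha:M\to M^*$, and isotropy says that $\alpha$ is symmetric. This proves the first claim.

For $g,g'\in N$, the commutator of $r(g)$ and $r(g')$ differs from the identity only in the top right entry, which is $\langle x(g),y(g')\rangle+\langle x(g'),y(g)\rangle$. If $(x,y)$ is not isotropic, some such commutator is non-trivial. Multiplication by it changes the sign of $\Psi$.
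\end{proof}

\subsection{Proof of Theorem~\ref{descent}}
Fix $\delta>0$. Apply Lemma~\ref{cheblemma} with $B=|\mathrm{Aut}(\F_2\oplus M^*\oplus\F_2)|$. For large $X$, put $Y=\exp\sqrt{\log X}$. Let $\mathcal D$ be the set of squarefree $d$ with $|d|\le X$ which have a largest silent prime factor $v>Y$, and for which $d_0=d/v$ has no divisor in $\cN$. The sum of $1/v$ over the silent primes in $(Y,X^{1/4}]$ tends to infinity. By the Tur\'an--Kubilius inequality, $\mathcal D$ therefore omits at most $(2\delta+o(1))X$ of the squarefree integers with $|d|\le X$.

For given $d_0$, the primes $v$ which occur form the set $\cP$ of all silent primes in an interval $(Y',X/|d_0|]$, where $Y'\ge Y$. Split $\cP$ into classes $\cC$ according to the image of $v$ in $\prod_{w\in\Sigma}\Q_w^\times/\Q_w^{\times2}$. There are at most $2^{|\Sigma|}$ classes. By quadratic reciprocity, the indicator function of a class is an average of the functions $\pm(-1)^{\eta(\Fr_v)}$, over $\eta\in\Hom(G_\Sigma,\F_2)$.

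Fix a class $\cC$, and suppose that $(x,y)$ is not isotropic. Multiplying $\Psi$ by $(-1)^\eta$ amounts to replacing $\gamma$ by $\gamma+\eta$. By Lemma~\ref{iso}, each of the resulting functions is a combination of at most $B$ non-trivial irreducible characters, with coefficients of absolute value at most $1$. Lemma~\ref{cheblemma} gives
\[
\sum_{v\in\cC}(-1)^{\Phi_{x,y}(\Fr_v)}\ll\mathcal R(d_0),\qquad\text{where }\ \mathcal R(d_0)=\frac X{|d_0|}\exp\bigl(-c_0(\log X)^{1/4}\bigr).
\]
The $O(\log X)$ primes in $\Sigma$ are absorbed in this bound, because $X/|d_0|>Y$.

Let $x\ne0$. By Lemma~\ref{recip}, the linear form $y\mapsto\Phi_{x,y}(\Fr_v)$ on $S^*$ is the same for all $v\in\cC$ at which $x$ lifts. By orthogonality and Lemma~\ref{iso}, the number of these $v$ is at most
\[
\frac1{|S^*|}\sum_{y\in S^*}\Bigl|\sum_{v\in\cC}(-1)^{\Phi_{x,y}(\Fr_v)}\Bigr|\le\frac{b(M)\,|\cC|}{|S^*|}+O(\mathcal R(d_0)).
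\]
Summing over $x\ne0$ and using Lemma~\ref{size}, we obtain
\[
\sum_{v\in\cC}\bigl(2^{h(d_0v)}-1\bigr)\le b(M)\,|\cC|+O\bigl(|M|^{|\Sigma|}\mathcal R(d_0)\bigr).
\]
Now sum over $\cC$ and $d_0$. Since $\sum_{|d_0|\le X}(2|M|)^{|\Sigma|}/|d_0|\ll(\log X)^{2|M|}$, the result is
\[
\sum_{d\in\mathcal D}\bigl(2^{h(d)}-1\bigr)\le b(M)\,|\mathcal D|+o(X).
\]
As $\delta$ was arbitrary, the theorem follows.\qed

\section{Mazur's growth number in quadratic twist families}

Assume that $\Gal(K(E[2])/K)\simeq S_3$. Let $f_n$ be the least positive integer with $2^{f_n}\equiv\pm1\pmod{p^n}$, and put $Q_n=2^{f_n}$. If $p^a$ exactly divides $2^{p-1}-1$ and $n\ge a$, then $p^{n-a}$ divides the order of $2$ modulo $p^n$. Hence
\begin{equation}\label{Qn}
Q_n\ge2^{p^{n-a}}.
\end{equation}
Let $L\subset K_\infty$ be cyclic of degree $p^n>1$ over $K$. Write $r(d,L)$ for the multiplicity in $E^d(L)\otimes\overline\Q$ of a faithful character $\chi$ of $\Gal(L/K)$. It does not depend on $\chi$.

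\begin{proposition}\label{layer}
If $L\not\subset K_\ac$, the set of $d$ with $r(d,L)\ge1$ has upper density at most $2/(Q_n-1)$. If $L\subset K_\ac$, the same bound holds for the set of $d$ with $r(d,L)\ge2$.
\end{proposition}

\begin{proof}
View $\chi$ as taking values in $\overline\Q_2$, and let $\zeta$ be a root of unity of order $p^n$. We choose a ring $\cO$ and a free $\cO$-module $R$ with an action of $\Gal(K_{(n)}/\Q)$, as follows.
\begin{itemize}
\item If $\chi^c\ne\chi^{\pm1}$, take $\cO=\Z_2[\zeta]$ and $R=\Ind_K^\Q\chi$.
\item If $\chi^c=\chi$, take $\cO=\Z_2[\zeta]$, and let $R$ be either of the two extensions of $\chi$ to $G_\Q$.
\item If $\chi^c=\chi^{-1}$, take $\cO=\Z_2[\zeta+\zeta^{-1}]$, and let $R$ be the model of the dihedral representation $\Ind_K^\Q\chi$ generated by $\left(\begin{smallmatrix}0&-1\\1&\zeta+\zeta^{-1}\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
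\end{itemize}
The ring $\cO$ is unramified over $\Z_2$, so $\F=\cO/2$ is a field, and $|\F|\ge Q_n$.

We check the hypotheses of Theorem~\ref{descent}. Distinct characters of odd order stay distinct modulo $2$, so $R/2$ is absolutely simple over $\F$. If $\chi^c=\chi^j$, then $j^2\equiv1$ and so $j\equiv\pm1\pmod{p^n}$. It follows in all three cases that the conjugates of $R/2$ under $\Gal(\F/\F_2)$ are pairwise non-isomorphic. Thus $R/2$ is simple over $\F_2[G_\Q]$, with endomorphism ring $\F$.

The group $S_3$ has no non-trivial quotient of odd order, so $K(E[2])\cap K_{(n)}=K$. Hence $G_{K_{(n)}}$ acts on $M=E[2]\otimes R/2$ through the full group $\mathrm{GL}_2(\F_2)$ on the first factor. Its submodules and endomorphisms therefore come from the second factor. So $M$ is simple, with endomorphism ring $\F$. The subgroup of order $3$ in $\mathrm{GL}_2(\F_2)$ is normal in $\Delta$ and fixes no non-zero vector of $M$ or $M^*$. This gives (M3), and (M2) follows by inflation-restriction.

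By Kummer theory, $h(d)$ is at least $[\F:\F_2]$ times the multiplicity of the dual of $R\otimes_\cO\overline\Q_2$ in $E^d(K_{(n)})\otimes\overline\Q_2$. By Frobenius reciprocity, this multiplicity is $r(d,L)$ in the first and third cases. In the second case, $r(d,L)$ is the sum of the multiplicities for the two choices of $R$.

Suppose that $L\subset K_\ac$. Then $|\F|=Q_n$, and $b(M)\le|\F|$ by Schur's lemma. Theorem~\ref{descent} with $k=2[\F:\F_2]$ gives the bound $Q_n/(Q_n^2-1)\le1/(Q_n-1)$.

Suppose that $L\not\subset K_\ac$. By Theorem~\ref{descent} with $k=[\F:\F_2]$, it suffices to show that
\[
b(M)/(|\F|-1)\le1/(Q_n-1).
\]
This is clear if $b(M)=1$. Otherwise choose a non-zero invariant symmetric form. It is non-degenerate, and taking adjoints gives an automorphism $\xi\mapsto\xi^{2^j}$ of $\F$ of order at most two. The group $G_{K(E[2])}$ acts on $M$ through $\chi$ and $\chi^c$, and it surjects onto $\Gal(K_{(n)}/K)$. Invariance of the form gives $\chi^{-2^j}\in\{\chi,\chi^c\}$. Since $\chi^c\ne\chi^{-1}$, this forces $2^j\equiv-1\pmod{p^n}$. So $|\F|=Q_n^2$, and the automorphism has a fixed field with $Q_n$ elements. The invariant symmetric forms are the multiples of the chosen one by this fixed field. Hence $b(M)=Q_n$, and the inequality follows.
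\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\mathcal E_n$ be the union of the sets in Proposition~\ref{layer}, over all cyclic $L\subset K_\infty$ of degree $p^n$ or $p^{n+1}$. Its upper density is at most
\[
\sum_{j=n}^{n+1}\frac{2(p+1)p^{j-1}}{Q_j-1},
\]
which tends to $0$ as $n\to\infty$, by \eqref{Qn}.

Let $d\in\mathcal F\setminus\mathcal E_n$, let $\cK$ be any $\Zp$-extension of $K$, and let $j\in\{n,n+1\}$. Since $p\nmid d$, the curve $E^d$ satisfies the same hypothesis at $p$ as $E$. The finiteness of $\Sha$ gives $m_j(E^d,\cK)=r(d,\cK_j)$. This number is $0$ if $\cK_j\not\subset K_\ac$, and at most $1$ if $\cK_j\subset K_\ac$. In the latter case, Lemma~\ref{parity} shows that it is again $0$ when $W(E^d/K)=+1$.

By Propositions~\ref{ord} and~\ref{ss}, the rank of $E^d$ is therefore bounded in $\cK$, provided that $W(E^d/K)=+1$ or $\cK_n\not\subset K_\ac$. So the exceptional set in (1) lies in $\mathcal E_n$ for every $n\ge1$, and the exceptional set in (2) lies in $\mathcal E_n$ for every $n\ge m$. Both have density zero.
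\end{proof}

\section{Varying the imaginary quadratic field}

In this section $E$ is ordinary at $p$.

\subsection{Heights and transcendence}
We view each $\lambda\in\Hom(\Gal(K_\infty/K),\Q_p)$ as an id\`ele class character $(\lambda_v)_v$. Mazur and Tate \cite{MT} attach to $\lambda$ a canonical height pairing $(\ ,\ )_\lambda$ on $E(K)$. It is symmetric, linear in $\lambda$, and satisfies $(cP,cQ)_\lambda=(P,Q)_{\lambda\circ c}$. Its determinant is the two-variable regulator of \cite{MR1}. We use the following known facts.

\begin{itemize}
\item[\textbf{(H1)}] If $\lambda\ne0$, the group $\Sha(E/K)[p^\infty]$ is finite, and $(\ ,\ )_\lambda$ is non-degenerate on $E(K)\otimes\Q_p$, then the Selmer group over the $\Zp$-extension cut out by $\lambda$ is cotorsion. In particular the rank is bounded there. See \cite{PR} and \cite[Chapter~11]{Nek}.

\item[\textbf{(H2)}] Let $P\in E(\Q)$ lie in the formal group at $p$, and let $\mathcal G$ be the corresponding extension of $E$ by $\mathbb G_m$. There is a canonical homomorphic section $s:\widehat E\to\widehat{\mathcal G}$ of formal groups over $\Zp$. Let $Q\in E(K)$ lie in the formal group at every $v\mid p$. Lift it to $\widetilde Q\in\mathcal G(K)$, and write $\widetilde Q=t_v\,s(Q)$ with $t_v\in K_v^\times$ for $v\mid p$. Then
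\[
(P,Q)_\lambda=\sum_{v\mid p}\lambda_v(t_v)+\sum_{v\nmid p\infty}n_v\lambda_v(\varpi_v).
\]
Here $\varpi_v$ is a uniformiser, and the $n_v\in\Q$ are almost all zero and independent of $\lambda$. This is the construction of \cite{MT}.

\item[\textbf{(H3)}] Let $\mathcal G$ be a commutative algebraic group over $\overline\Q$, and let $\phi$ be an analytic homomorphism from a disc about $0$ in $\mathbb C_p$ to $\mathcal G(\mathbb C_p)$. If the Zariski closure of its image has dimension at least two, then $\phi^{-1}(\mathcal G(\overline\Q))$ has finite rank. This is the $p$-adic form of Lang's theorem on one-parameter subgroups; see \cite{Ber,Wal}.
\end{itemize}

\begin{lemma}\label{finite}
Let $P\in E(\Q)$ have infinite order. There are only finitely many $K$ for which $E(K)$ contains a point $Q_K$ of infinite order with $cQ_K=-Q_K$ and $(P,Q_K)_\lambda=0$ for all $\lambda$.
\end{lemma}

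\begin{proof}
Replacing the points by multiples, we may use (H2). Raise the id\`ele with components $t_v$ and $\varpi_v^{n_v}$ to a power divisible by the class number and the denominators. It becomes the product of an element of $K^\times$ and a unit id\`ele $(u_v)$. By hypothesis, $\sum_{v\mid p}\lambda_v(u_v)=0$ for all $\lambda$. The reciprocity map from $\prod_{v\mid p}\cO_{K_v}^\times$ to $\Gal(K_\infty/K)$ has finite kernel. So $u_v$ is a root of unity for each $v\mid p$, and $t_v$ is algebraic. Fixing $\overline\Q\subset\mathbb C_p$, we conclude that $s(Q_K)\in\mathcal G(\overline\Q)$.

The homomorphism $\phi=s\circ\exp_{\widehat E}$ does not depend on $K$. Its image is Zariski dense in $\mathcal G$. Otherwise the closure would split $\mathcal G$ up to isogeny, and $P$ would be torsion. Points $Q_K$ from distinct fields are linearly independent, because $G_\Q$ acts on them through distinct characters. Their logarithms are then independent over $\Q$, and (H3) bounds their number.
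\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
Let $E$ have analytic rank one, and let $P\in E(\Q)$ have infinite order. Write $\lambda=a\lambda_\cyc+b\lambda_\ac$, where $\lambda_\cyc$ comes from $\Q$ and $\lambda_\ac\circ c=-\lambda_\ac$. Equivariance gives $(P,P)_\lambda=ah$, where $h=(P,P)_{\lambda_\cyc}$ is twice the cyclotomic height of $P$ over $\Q$. Whether $h$ vanishes does not depend on $K$. If $E^{(K)}$ has analytic rank at most one, then by Gross--Zagier and Kolyvagin, $\Sha(E/K)$ is finite and the rank of $E(K)$ equals its analytic rank.

Suppose that $h\ne0$, and let $E^{(K)}$ have analytic rank zero. Then $P$ spans $E(K)\otimes\Q$ and $W(E/K)=-1$. By (H1), the rank is bounded whenever $a\ne0$, that is, in every $\Zp$-extension other than $K_\ac$. So (a) holds.

Suppose that $h=0$, and let $E^{(K)}$ have analytic rank one. Then $E(K)\otimes\Q$ has a basis $P,Q_K$ with $cQ_K=-Q_K$. By equivariance, the matrix of $(\ ,\ )_\lambda$ in this basis is
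\[
\begin{pmatrix}0&b\,g_K\\b\,g_K&a\,h_K\end{pmatrix},\qquad g_K=(P,Q_K)_{\lambda_\ac},\quad h_K=(Q_K,Q_K)_{\lambda_\cyc}.
\]
Its determinant is $-b^2g_K^2$. By Lemma~\ref{finite}, $g_K\ne0$ for all but finitely many $K$. For those fields, (H1) bounds the rank whenever $b\ne0$. The remaining extension is $K_\cyc$, where the rank is bounded by \cite{Kat,Roh}. So (b) holds.

For the last assertion, let $N_E$ be the conductor. If the discriminant $D$ of $K$ is prime to $N_E$, then the root numbers of $E^{(K)}$ and $E$ differ by the factor $\bigl(\frac D{-N_E}\bigr)$. As $N_E$ is not a square, each sign occurs for a positive proportion of $K$. By \cite{OA}, the quadratic twists of analytic rank at least two have density zero. Hence each of the analytic ranks $0$ and $1$ occurs for $E^{(K)}$ for a positive proportion of $K$. If $E$ has analytic rank one, we conclude by (a) or (b). If $E$ has analytic rank zero, take the $K$ for which $E^{(K)}$ also has analytic rank zero. Then $\Sel(E/K)$ is finite, and Proposition~\ref{ord} applies with $n=0$.\qed

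\section{Examples}

\begin{example}\label{ex}
Let $E$ be the curve \texttt{11a1} and let $K=\Q(i)$. The curve has no rational point of order two and has discriminant $-11^5$, so $\Gal(K(E[2])/K)\simeq S_3$. Theorem~\ref{thmA} applies at the ordinary prime $p=7$ and at the split supersingular prime $p=29$. Since $11$ is inert in $K$, we have $W(E^d/K)=+1$ for all $d$ prime to $11$. Granting the finiteness of $\Sha$, Mazur's conjecture holds for $100\%$ of the twists with $d$ prime to $11p$. For half of these, $E^d$ and $E^{-d}$ both have root number $-1$, so $\Sel(E^d/K)$ has corank at least two.
\end{example}

\begin{example}
The curve \texttt{37a1} has analytic rank one and prime conductor. By Theorem~\ref{thmB}, at each of its infinitely many odd ordinary primes, Mazur's conjecture holds for a positive proportion of imaginary quadratic fields. No computation depending on $p$ is required.
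\end{example}

\end{document}
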